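# Comparative Expertise: Pricing Arbitrary Information under Spillovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** How should an expert design advice that helps one client without helping everyone else? Hoxha (2026) prices expertise about correlated projects when each report may depend on only one project's state, and leaves the unrestricted problem open. We show that, under his Markov prior, one report of each accuracy is the least useful to all other clients at once. It approves a project exactly when the project is good and some nearby project is bad. For every joint distribution of projects and stakes, the design of experiments therefore reduces exactly to a linear screening problem in which imitation costs a client his stake times a distance. For ordered stakes, we solve this problem in closed form under regularity conditions. With symmetric states, least informative reports exist in the Blackwell order, so the reduction extends to arbitrary decision problems. For every positively correlated prior, single-project reports secure a fraction of optimal revenue equal to the probability that a project is good, and this fraction is tight. We also determine when flat fees are optimal and give conditions under which a price list is.

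## 1 Introduction

Suppose an analyst covers a small firm and a large one. Each is a good investment with probability one half, and their prospects agree three times out of four. She wants to sell a cheap rating of the small firm that is right 75 percent of the time, without undercutting her expensive report on the large firm. If she degrades the rating with independent noise, it still predicts the large firm's prospects 62.5 percent of the time.

She can do better by choosing when to be wrong. Suppose she tells the truth unless both firms are good, in which case she rejects the small firm with probability two thirds. The rating is again right 75 percent of the time, and it now says nothing about the large firm.

Hoxha (2026) shows how information spillovers between projects determine whether an expert charges flat or value-based fees. His projects lie on a line, and their states form a two-state Markov chain. He requires each report to be *customized*, meaning that it depends on one project's state only. This rules out the analyst's second rating, and he leaves open what the expert would do without the restriction. He also takes the client's stake to be a known increasing function of his project.

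We remove both restrictions. The expert then chooses an experiment on an infinite-dimensional state for each of a two-dimensional set of types. One would expect that hiding information from one imitator exposes it to another, so that the form of the best report depends on the fees and on the type distribution.

Our main result is that there is no such trade-off. A *comparative report* approves a project if it is good and some project within a given radius is bad. Among all experiments with the same accuracy about that project, it is the least valuable to every other client simultaneously (Theorem 1). The expert's problem thus reduces exactly to a linear program in qualities and fees, for every type distribution (Theorem 2). When good and bad projects are equally likely, a stronger statement holds. Every experiment about one project has a version that is least informative about all others in the Blackwell order, and the beliefs it induces are obtained by clipping extreme posteriors (Theorem 3).

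We then use the reduction to price expertise. When stakes increase with the project, we find the optimal menu among all experiments under Hoxha's payoff conditions and Myersonian regularity (Theorem 4). His three regions survive, but low types receive comparative reports, and the spillover term disappears from the virtual value.

Two further results do not require the Markov prior. If projects are nonnegatively correlated and each is good with probability $\mu$, customized menus earn at least a fraction $\mu$ of optimal revenue, and no larger fraction can be guaranteed (Theorem 5). If every project has a concave revenue curve on a common range of stakes, a price list of full reports is optimal (Theorem 6).

Finally, under the Markov prior, a flat fee is optimal exactly when almost all projects share a monopoly price. Strong spillovers make it nearly optimal if stakes are ordered, but give no guarantee at all if stakes are separately private (Proposition 1).

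**Technical Contributions.** An imitator can always copy the intended client's decision, so his error probability exceeds that client's by at most the probability that their states differ. Equality requires the report to be truthful whenever the two states differ. To attain the bound for all imitators, the expert must fit all her errors into the event that an entire neighborhood shares one state. She must also ensure that no imitator gains by reversing her advice. We show that the Markov prior leaves enough room to do both. For general experiments, we index the signal by a random distance beyond which the chain forgets the client's state, and send the most extreme signals when that distance is shortest.

**Related Literature.** The model, the three-region structure, and the use of false rejections as the distortion are due to Hoxha (2026). Once the reduction is in place, our proof of Theorem 4 adapts his multiplier argument.

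Babaioff, Kleinberg, and Paes Leme (2012) and Cai and Velegkas (2021) compute optimal menus of experiments by programs that grow with the number of states, which here is exponential in the number of projects. Bergemann, Bonatti, and Smolin (2018) characterize menus with two types or with binary states and actions. Yang (2026) gives conditions for truth-or-noise menus to be optimal when decision problems are ordered. Kuwahara, Shimizu, and Yago (2026) characterize the optimality of a single posted price when all types agree on the best action in each state, which clients with different projects do not. The closest reduction is that of Li et al. (2025). With Gaussian states and quadratic loss, they show that scalar Gaussian experiments suffice, with directions found jointly by a semidefinite program. Our family of reports does not depend on the type distribution, and each member is best against all imitators.

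Strack and Yang (2024) and Asoodeh et al. (2019) design signals that conceal a given variable. Xu and Zhao (2025) characterize minimally informative extensions of a belief distribution to a larger state. Our criterion is least informativeness about each of a continuum of variables, and the expert chooses how much to conceal. The pairwise clipping bound in Theorem 3(i) is a relative of Huber's (1965) censored likelihood ratio.

The reduced problem resembles screening with costly misreporting (Lacker and Weinberg, 1989; Deneckere and Severinov, 2022) or product mismatch (Tan, 2026). Theorem 6 uses concave revenue curves in the manner of Pavlov (2011) and Devanur, Haghpanah, and Psomas (2020). The example in Proposition 1(iii) uses geometrically spaced values, as in Hart and Nisan (2019).

**Roadmap.** Section 2 sets up the unrestricted problem. Section 3 constructs the reports with minimal spillovers. Sections 4 and 5 treat ordered and separately private stakes, and Section 6 discusses what remains open.

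## 2 Model

We follow Hoxha (2026), but allow arbitrary experiments and arbitrary joint distributions of projects and stakes.

### 2.1 Primitives

The set of projects $\Theta$ is either finite or $[0,1]$. Project $\theta$ has a state $\omega_\theta\in\{G,B\}$. Under the common prior $\mathbb P$, every project is good with probability $\mu\in[1/2,1)$ and bad with probability $b:=1-\mu$. The *distance* between two projects is
$$d(\theta,\theta'):=\frac{\mathbb P(\omega_\theta\ne\omega_{\theta'})}{b},$$
which we assume is continuous. Because the marginals are equal, each of the two ways in which the states can differ has probability $\delta:=bd/2$.

A client (he) has a private type $\tau=(\theta,w)$. He undertakes or rejects project $\theta$, and earns $w/b$ if he undertakes a good project or rejects a bad one, and zero otherwise. His *stake* $w$ is thus his willingness to pay for learning $\omega_\theta$. The type is drawn, independently of the states, from a distribution $F$ on a Borel set $\mathcal T\subseteq\Theta\times[0,\bar w]$.

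**Expertise.** A *product* $\pi$ is any finite-valued signal $s$ jointly distributed with $(\omega_\theta)_{\theta\in\Theta}$. It is *customized* if its conditional distribution depends on the state of only one project. The *full report* $\bar\pi_\theta$ reveals $\omega_\theta$. The expert (she) commits to a menu of products and fees. The client buys at most one product, observes its signal, and acts.

**The Markov Prior.** Our leading case has $\Theta=[0,1]$ and a stationary chain that leaves $G$ at rate $b\lambda$ and leaves $B$ at rate $\mu\lambda$, where $\lambda>0$. Write $X_\theta=\mathbf 1\{\omega_\theta=G\}$, $\Delta=|\theta-\theta'|$, and $\kappa:=2\mu\lambda$. Then
$$\mathbb E[X_{\theta'}\mid\omega_\theta]=\mu+e^{-\lambda\Delta}(X_\theta-\mu),\qquad d(\theta,\theta')=2\mu(1-e^{-\lambda\Delta})\le\kappa\Delta.\tag{1}$$
We take the chain to be defined on the whole real line, since the expert can privately simulate its continuation outside $[0,1]$.

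### 2.2 Value of Information Products

The *quality* of $\pi$ for project $\theta$ is
$$q_\theta(\pi):=\frac1b\sum_s\big(\mathbb P(s,\omega_\theta=B)-\mathbb P(s,\omega_\theta=G)\big)_+\in[0,1].\tag{2}$$
A client who uses $\pi$ optimally errs with probability $b(1-q_\theta(\pi))$, compared with $b$ without advice. Type $(\theta,w)$ therefore values $\pi$ at $wq_\theta(\pi)$.

**Lemma 1 (Spillover Bound).** *For every prior and product, $q_{\theta'}(\pi)\ge\big(q_\theta(\pi)-d(\theta,\theta')\big)_+$.*

Indeed, a client with project $\theta'$ who copies the optimal decision for $\theta$ errs only if that decision is wrong for $\theta$ or the two states differ.

### 2.3 Expert's Problem

A direct menu assigns each type a product $\pi(\tau)$ and a fee $t(\tau)$. Let $x(\tau):=q_\theta(\pi(\tau))$ be his quality and $U(\tau):=wx(\tau)-t(\tau)$ his surplus, with $x$ and $t$ measurable. The menu is *feasible* if
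$$U(\tau)\ge0\quad\text{and}\quad U(\tau)\ge wq_\theta(\pi(\tau'))-t(\tau')\qquad\text{for all }\tau,\tau'\in\mathcal T.$$
Let $\mathrm{Rev}$ be the supremum of $\int t\,dF$ over feasible menus, and $\mathrm{Rev}^c$ the supremum over feasible menus of customized products. We may assume $t\ge0$. If $\inf t<0$, every type has surplus at least $-\inf t$, so all fees can be raised by that amount.

**Reduced Problem.** By Lemma 1, the qualities and fees of any feasible menu satisfy the constraints of the linear program
$$\begin{aligned}\max_{x,t}\ &\int t\,dF\\ \text{subject to }\ &0\le x\le1,\quad t\ge0,\quad U\ge0,\\ &U(\tau)\ge w\big(x(\tau')-d(\theta,\theta')\big)-t(\tau')\quad\text{for all }\tau,\tau'\in\mathcal T.\end{aligned}\tag{RP}$$
Its value, denoted $\mathrm{Val}$, is therefore an upper bound on $\mathrm{Rev}$.

## 3 Minimal Spillovers

Section 3.1 shows that this upper bound is attained. Section 3.2 turns to other decision problems. The proofs are in Appendix A.

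### 3.1 Comparative Reports

**Definition 1 (Comparative Report).** The *comparative report* on project $\theta$ with radius $r$ approves the project if $\omega_\theta=G$ and some project in $[\theta-r,\theta+r]$ is bad, and rejects it otherwise.

With $r=\infty$, this is the full report. Our first theorem also covers priors with no linear structure. We say that *failures are rare* if $\Theta$ is finite, $\mu\ge3/4$, and with probability at least $b$ all projects are good. For $n\ge3$ projects, this holds under any correlation structure once $b\le1/(n+1)$.

**Theorem 1 (Minimal Spillovers).** *Suppose the prior is Markov or failures are rare. For every $\theta\in\Theta$ and $x\in[0,1]$, there is a product $\pi^{\theta,x}$ such that*
$$q_{\theta'}(\pi^{\theta,x})=\big(x-d(\theta,\theta')\big)_+\qquad\text{for all }\theta'\in\Theta.$$
*Under the Markov prior, one such product is the comparative report whose radius solves $\mu e^{-2b\lambda r}=b(1-x)$.*

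The report errs only when the whole neighborhood is good. Each mistake it makes for its intended client is then also a mistake for every nearby imitator. When their states differ, it tells the intended client the truth, which misleads the imitator again. Independent noise is less effective because its errors sometimes cancel the difference between the states.

**Theorem 2 (Exact Reduction).** *Suppose the prior is Markov or failures are rare, and let $F$ be arbitrary.*

1. *A pair $(x,t)$ with $t\ge0$ arises from a feasible menu if and only if it satisfies the constraints of (RP). The products $\pi^{\theta,x(\tau)}$ implement it. In particular, $\mathrm{Rev}=\mathrm{Val}$.*
2. *If $\mathcal T$ is a product of a set of projects and a set of stakes, the incentive constraints of (RP) hold if and only if each $(x(\theta,\cdot),t(\theta,\cdot))$ is an incentive compatible mechanism for selling one good, and*
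$$|U(\theta,w)-U(\theta',w)|\le w\,d(\theta,\theta')\qquad\text{for all }\theta,\theta',w.\tag{3}$$

The expert is thus an ordinary monopolist with one market for each project. The only link between markets is that surplus per unit of stake must be $1$-Lipschitz in $d$. With $n$ types, her exact optimum solves a linear program with $2n$ variables and $O(n^2)$ constraints, although their projects may have $2^n$ joint states.

### 3.2 General Decision Problems

Fix a project $\theta$ and a product, and let $\nu=\mathbb P(\omega_\theta=G\mid s)$. Put $\bar\delta:=\mathbb E(\nu-\mu)_+=\mathbb E(\mu-\nu)_+$. For $0<\delta<\bar\delta$, define $\ell<\mu<h$ by
$$\mathbb E(\nu-h)_+=\mathbb E(\ell-\nu)_+=\delta.$$
The *clipped posterior* is $\nu^\delta:=\min\{\max\{\nu,\ell\},h\}$. We set $\nu^0=\nu$, and $\nu^\delta=\mu$ for $\delta\ge\bar\delta$.

**Theorem 3 (Blackwell-Minimal Spillovers).** *For each $\theta'$, let $\delta=bd(\theta,\theta')/2$.*

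*(i) Under any prior, the posterior about project $\theta'$ is a mean-preserving spread of $\nu^\delta$.*

*(ii) Under the Markov prior, some product with the same joint distribution of $(s,\omega_\theta)$ induces the posterior $\nu^\delta$ about every project $\theta'\ge\theta$. If $\mu=1/2$, some such product does so for every $\theta'\in[0,1]$.*

*(iii) If $\mu>1/2$ and $0<\theta<1$, the two-sided conclusion in (ii) fails for some experiments.*

Customized expertise reaches other clients with all posteriors shrunk proportionally toward the prior. The least informative version instead clips the extreme posteriors and leaves the moderate ones unchanged.

Suppose the prior is Markov with $\mu=1/2$, and each client privately faces an arbitrary decision problem about his own project. In any feasible menu, replace each product by its two-sided version from (ii). Every client's value for his own product is unchanged, and by Blackwell's theorem his value for every other product weakly falls. The expert therefore needs to choose only a distribution of posteriors and a fee for each type.

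## 4 Ordered Stakes

We now return to Hoxha's continuum of types and find the optimal menu among all products. The proofs are in Appendix B.

The prior is Markov and $\mathcal T=\{(\theta,w(\theta)):\theta\in[0,1]\}$, where $w$ is positive, strictly increasing, and continuously differentiable. We identify a type with his project. In this section, $F$ has a continuous and positive density $f$. For $\theta\le c\le1$, let
$$\psi_c(\theta):=w(\theta)-w'(\theta)\frac{F(c)-F(\theta)}{f(\theta)}.$$

**Assumption 1 (Payoffs).** *The function $w$ is concave and $w'(1)\ge\lambda w(1)$.*

**Assumption 2 (Regularity).** *The Myersonian virtual value $\psi_1$ is strictly increasing.*

Assumption 1 is Hoxha's. Together with a nondecreasing hazard rate, it implies Assumption 2. If $w'(0)\le\kappa w(0)$, he shows that full reports at the fees $w(\theta)$ are feasible, so the expert already extracts all surplus. We consider the other case.

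**Theorem 4 (Optimal Menu).** *Suppose Assumptions 1 and 2 hold and $w'(0)>\kappa w(0)$. There is a unique pair $0\le\theta_*<\theta^*\le1$ such that*
$$\psi_{\theta^*}(\theta_*)\ge0,\quad\text{with equality if }\theta_*>0,\tag{4}$$
$$w(\theta^*)-w(\theta_*)\ge\kappa\int_{\theta_*}^{\theta^*}w,\quad\text{with equality if }\theta^*<1.\tag{5}$$
*The following menu is optimal among all menus of products.*

*(i) (Comparative reports.) Each $\theta<\theta_*$ receives the comparative report of quality $x^*(\theta)=\kappa w(\theta)/w'(\theta)\in(0,1)$ and pays its full value, $t^*(\theta)=\kappa w(\theta)^2/w'(\theta)$.*

*(ii) (Full reports with rents.) Each $\theta\in[\theta_*,\theta^*]$ receives the full report and pays $t^*(\theta)=w(\theta_*)+\kappa\int_{\theta_*}^\theta w$.*

*(iii) (Full reports without rents.) Each $\theta>\theta^*$ receives the full report and pays $t^*(\theta)=w(\theta)$.*

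*Every optimal menu has these qualities and fees almost everywhere. A customized menu is optimal for the unrestricted problem if and only if $\theta_*=0$, in the sense that one exists exactly in that case.*

The customized optimum provides a useful comparison. Let
$$\varphi_c(\theta):=\psi_c(\theta)+2b\lambda w(\theta)\frac{F(c)-F(\theta)}{f(\theta)}.$$
If $\mu>1/2$ and $\varphi_1$ is strictly increasing, Theorem 2 of Hoxha (2026) gives cutoffs that solve (4) and (5) with $\varphi$ in place of $\psi$. Surplus is zero below his lower cutoff, and fees above it are as in (ii) and (iii).

His extra term arises because degrading a customized report also lowers the loss from using it for the wrong project. A comparative report keeps that loss at its maximum, so the term vanishes and distortion becomes more attractive. When both theorems apply, lifting customization weakly raises the lower cutoff, weakly lowers the upper cutoff, and weakly reduces every client's surplus.

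## 5 Private Stakes

We now allow any joint distribution of projects and stakes, and ask how well simpler menus perform. The proofs are in Appendix C.

### 5.1 The Cost of Customization

**Theorem 5 (Cost of Customization).** *If all pairs of project states are nonnegatively correlated, then for every $F$,*
$$\mu\,\mathrm{Val}\le\mathrm{Rev}^c\le\mathrm{Rev}\le\mathrm{Val}.$$
*For every $\mu\in[1/2,1)$, the infimum of $\mathrm{Rev}^c/\mathrm{Rev}$ over Markov priors and distributions with ordered stakes equals $\mu$.*

Comparative reports can therefore nearly double revenue when good and bad projects are equally likely. They add little when bad projects are uncommon. Since $\mathrm{Val}$ depends on the prior only through $d$, pairwise correlations determine optimal revenue up to the factor $\mu$.

### 5.2 Price Lists

A *price list* offers the full report on each project $\theta$ at a price $p(\theta)$, and nothing else. Let $R_\theta(p):=p\,F(w\ge p\mid\theta)$ be the revenue curve of project $\theta$.

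**Theorem 6 (Price Lists).** *Let the prior be arbitrary and $\mathcal T=\Theta\times[0,\bar w]$. If every $R_\theta$ is concave on $[0,\bar w]$, a price list is optimal among all menus of products.*

The condition holds, for example, if the conditional distribution function of the stake is $(w/\bar w)^{\alpha(\theta)}$ for any measurable $\alpha>0$. Clients with small stakes may then buy the report on a cheaper project, but the expert need not degrade any report. The distortion in Theorem 4 thus depends on the highest possible stake varying across projects.

### 5.3 Flat Fees and Value-Based Fees

A *flat fee* is a constant price list. Its best revenue is $\mathrm{Flat}:=\max_p pF(w\ge p)$.

**Proposition 1 (Flat Fees).** *Fix the Markov prior with any $\lambda>0$.*

*(i) A flat fee $p$ is optimal if and only if $p$ maximizes $R_\theta$ for $F$-almost every $\theta$.*

*(ii) If the stake is a positive increasing function of the project, then $\mathrm{Rev}\le(1+2\mu\lambda)\,\mathrm{Flat}$. Equality holds for some such distribution.*

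*(iii) Over all joint distributions of projects and stakes, $\mathrm{Rev}/\mathrm{Flat}$ is unbounded.*

Under perfect spillovers, a flat fee is always optimal. Part (ii) shows that this conclusion is robust when stakes are ordered. Part (iii) shows that it is not robust uniformly over type distributions. The expert can use the same small difference between projects again at each scale of stakes.

## 6 Conclusions

An expert who can compare projects decides both how often to be wrong and when. Under the Markov prior, the second decision has an answer that does not depend on who her clients are: she should reject a good project only when its neighbors are also good. What remains is a pricing problem, in which spillovers limit how quickly surplus can vary across projects.

Our closed form for that problem requires Assumptions 1 and 2. For general type distributions, we obtain an exact linear program but not an explicit menu. We also leave open which other priors admit reports with minimal spillovers, and what the expert should do when clients can combine several reports.

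# Appendix

## A Proofs for Minimal Spillovers

### A.1 Proof of Theorem 1

Let $\varepsilon=b(1-x)$. Consider a report that rejects when $\omega_\theta=B$, also rejects on an event $E\subseteq\{\omega_\theta=G\}$ of probability $\varepsilon$, and approves otherwise. If $\omega_{\theta'}=G$ on $E$, the joint distribution of the signal and $\omega_{\theta'}$ is
$$\begin{array}{c|cc}&\omega_{\theta'}=G&\omega_{\theta'}=B\\\hline\text{approve}&\mu-\delta-\varepsilon&\delta\\\text{reject}&\delta+\varepsilon&b-\delta\end{array}\tag{6}$$
If also $2\delta+\varepsilon\le\mu$, approval contributes nothing to (2), and
$$q_{\theta'}=(b-2\delta-\varepsilon)_+/b=(x-d)_+.\tag{7}$$

**Rare Failures.** Using private randomization, choose $E$ inside the event that all projects are good. This is possible because $\varepsilon\le b$. For every $\theta'$, we have $2\delta+\varepsilon\le3b\le\mu$, so (7) holds.

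**Markov Prior: Projects within the Radius.** Let $E$ be the event that all of $[\theta-r,\theta+r]$ is good. Its probability is $\mu e^{-2b\lambda r}$, which equals $\varepsilon$ for a unique $r\in[0,\infty]$ because $\varepsilon\le b\le\mu$. Write $\delta(\Delta)=\mu b(1-e^{-\lambda\Delta})$ and $y=e^{-\lambda r}$. Then
$$2\delta(r)+\varepsilon=2\mu b(1-y)+\mu y^{2b}.$$
The right side has derivative $2\mu b(y^{2b-1}-1)\ge0$ on $(0,1]$, since $2b\le1$. Evaluating it at $y=0$ and $y=1$ gives
$$b\le2\mu b\le2\delta(r)+\varepsilon\le\mu.\tag{8}$$
For $\Delta\le r$, project $\theta'$ is good on $E$ and $\delta(\Delta)\le\delta(r)$. Hence (7) holds.

**Markov Prior: Projects beyond the Radius.** By (6) and (8), each endpoint $\theta\pm r$ is good with posterior probability at least $1/2$ after either signal. The signal depends only on states in $[\theta-r,\theta+r]$. For $\Delta>r$, the Markov property and (1) therefore make the posterior about $\theta'$ a weighted average of $\mu$ and the posterior about the nearer endpoint. It is at least $1/2$, so $q_{\theta'}=0$. Also, $b(x-d)=b-2\delta(\Delta)-\varepsilon\le0$ by (8), so $(x-d)_+=0$. ∎

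### A.2 Proof of Theorem 2

**Part 1.** Necessity follows from Lemma 1. Conversely, let $(x,t)$ be feasible in (RP), and give type $\tau$ the product $\pi^{\theta,x(\tau)}$. By Theorem 1, his quality is $x(\tau)$, and reporting $\tau'$ gives him
$$\max\big\{w(x(\tau')-d(\theta,\theta'))-t(\tau'),\ -t(\tau')\big\}.$$
The first term is at most $U(\tau)$ by the incentive constraint. The second is at most $0\le U(\tau)$.

**Part 2.** The constraints with $\theta'=\theta$ are incentive compatibility for one good. Those with $w'=w$ are (3). Together they imply the rest, because
$$U(\theta,w)\ge U(\theta',w)-wd(\theta,\theta')\ge wx(\theta',w')-t(\theta',w')-wd(\theta,\theta').\qquad∎$$

### A.3 Proof of Theorem 3

**Part (i).** Let $\nu'=\mathbb E[X_{\theta'}\mid s]$. The cases $\delta=0$ and $\delta\ge\bar\delta$ are immediate. Otherwise, both $\nu'$ and $\nu^\delta$ have mean $\mu$, so it suffices to show that $\mathbb E(\nu'-k)_+\ge\mathbb E(\nu^\delta-k)_+$ for every $k$.

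Jensen's inequality gives $\mathbb E(\nu-\nu')_+\le\mathbb E(X_\theta-X_{\theta'})_+=\delta$. For $k\in[\ell,h]$, it follows that
$$\mathbb E(\nu'-k)_+\ge\mathbb E(\nu-k)_+-\delta=\mathbb E(\nu^\delta-k)_+.$$
For $k>h$, we have $\mathbb E(\nu^\delta-k)_+=0$. For $k<\ell$, it equals $\mu-k\le\mathbb E(\nu'-k)_+$.

**Part (ii): A Random Distance.** We first find a random variable $Z$ with the following properties, for every project $\theta'$ in the claim:

- (a) $Z$ is exponential with rate $\lambda$ and independent of $\omega_\theta$.
- (b) On $\{Z>\Delta\}$, we have $\omega_{\theta'}=\omega_\theta$.
- (c) On $\{Z<\Delta\}$, we have $\mathbb E[X_{\theta'}\mid Z,\omega_\theta]=\mu$.

The chain to the right of $\theta$ can be generated by redrawing the state from the prior at the points of an independent Poisson process of rate $\lambda$. For the one-sided claim, let $Z$ be the distance to the first such point.

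For $\mu=1/2$, let $Z$ instead be the distance to the nearest switch of the state on either side. Switches form a Poisson process of rate $\lambda/2$ that is independent of $\omega_\theta$, which gives (a) and (b). Given $(Z,\omega_\theta)$, the nearest switch is equally likely to lie on either side. The state just beyond distance $Z$ in the direction of $\theta'$ is therefore uniform. It remains uniform farther out, which gives (c).

**Part (ii): The Signal.** Let $H(s)>0$ be the probability of signal $s$ in the given experiment, and $\nu(s)$ its posterior. Define $L\in[0,\infty]$ by $\delta(L)=\bar\delta$, which is possible because $\bar\delta\le\mu b$. For $0<z<L$, let $\ell(z)$ and $h(z)$ be the clipping levels for $\delta(z)$, and put
$$A_z=\{s:\nu(s)>h(z)\},\qquad C_z=\{s:\nu(s)<\ell(z)\}.$$
The levels are piecewise linear in $\delta(z)$. They move from $\min\nu$ and $\max\nu$ at $z=0$ to $\mu$ at $z=L$. Almost everywhere,
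$$h'(z)=-\frac{\delta'(z)}{H(A_z)},\qquad\ell'(z)=\frac{\delta'(z)}{H(C_z)},\qquad\delta'(z)=\mu b\lambda e^{-\lambda z}.$$

If $Z=z<L$, draw the signal from $H(\cdot\mid A_z)$ when $\omega_\theta=G$ and from $H(\cdot\mid C_z)$ when $\omega_\theta=B$. For $\Delta\le L$, property (a) gives
$$\begin{aligned}\mathbb P(s,Z<\Delta,\omega_\theta=G)&=\frac{H(s)}b\int_0^\Delta-h'(z)\mathbf 1\{\nu(s)>h(z)\}\,dz=\frac{H(s)}b\big(\nu(s)-h(\Delta)\big)_+,\\ \mathbb P(s,Z<\Delta,\omega_\theta=B)&=\frac{H(s)}\mu\big(\ell(\Delta)-\nu(s)\big)_+.\end{aligned}\tag{9}$$
At $\Delta=L$, these sum to $H(s)\big[(\nu(s)-\mu)_+/b+(\mu-\nu(s))_+/\mu\big]\le H(s)$. The unused masses $H(s)-\mathbb P(s,Z<L)$ are thus nonnegative and total $\mathbb P(Z\ge L)$. If $Z\ge L$, draw the signal in proportion to them, independently of everything else. The signal then has distribution $H$.

**Part (ii): The Posteriors.** We compute $\mathbb E[\mathbf 1_s(X_{\theta'}-\mu)]$. The event $Z<\Delta$ contributes zero by (c). The event $Z>\max\{\Delta,L\}$ contributes zero by (a) and (b). Hence the posterior is $\mu$ if $\Delta\ge L$.

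If $\Delta<L$, only the event $\Delta<Z<L$ remains. On it, $X_{\theta'}-\mu$ equals $b$ when $\omega_\theta=G$ and $-\mu$ when $\omega_\theta=B$. By (9), the expectation is
$$H(s)\big[(\nu-\mu)_+-(\nu-h(\Delta))_+-(\mu-\nu)_++(\ell(\Delta)-\nu)_+\big]=H(s)\big(\nu^{\delta(\Delta)}(s)-\mu\big),$$
where $\nu=\nu(s)$. So the posterior is $\nu^{\delta(\Delta)}$. At $\Delta=0$, this also shows that the joint distribution of $(s,\omega_\theta)$ is unchanged.

**Part (iii).** Choose $0<L\le\min\{\theta,1-\theta\}$. Consider the experiment that approves every good project and approves a bad one with probability $e^{-\lambda L}$. It has $\bar\delta=\mu\,\mathbb P(\text{reject})=\delta(L)$. If a version of it attains the bound in (i) at a distance $\Delta<L$, then
$$\bar\delta-\delta=\mathbb E(\mu-\nu')_+\ge\mathbb E[(\mu-X_{\theta'})\mathbf 1_{\text{reject}}]=\bar\delta-\mathbb P(\text{reject},\omega_{\theta'}=G).$$
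Rejection implies $\omega_\theta=B$, and $\mathbb P(\omega_\theta=B,\omega_{\theta'}=G)=\delta$. The report must therefore reject almost surely on the latter event.

If this holds for every rational $\theta'\in(\theta-L,\theta+L)$, a bad project is approved only when that whole interval is bad. This has probability $be^{-2\mu\lambda L}$, which is less than the required $be^{-\lambda L}$. ∎

## B Proofs for Ordered Stakes

### B.1 Two Lemmas

Both lemmas assume the Markov prior and a positive, increasing, continuously differentiable $w$. They place no condition on $F$.

**Lemma B.1 (Local Constraints).** *In every feasible menu, $U$ is Lipschitz and, Lebesgue almost everywhere,*
$$U'\ge xw'-\kappa w.\tag{10}$$
*If all products are customized, then almost everywhere*
$$U'\ge xw'-\kappa w+2b\lambda(1-x)w.\tag{11}$$

*Proof.* By Lemma 1 and (1), the functions $\theta\mapsto w(\theta)q_\theta(\pi)$ are uniformly Lipschitz. The surplus $U$ is a supremum of translates of these functions, so it is Lipschitz. Type $\theta+\Delta$ can imitate $\theta$, so
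$$U(\theta+\Delta)-U(\theta)\ge w(\theta+\Delta)\,q_{\theta+\Delta}(\pi(\theta))-w(\theta)x(\theta).\tag{12}$$
Substituting $q_{\theta+\Delta}\ge x(\theta)-\kappa\Delta$, dividing by $\Delta$, and letting $\Delta\downarrow0$ gives (10).

Now suppose $\pi(\theta)$ is customized to some project, not necessarily $\theta$. Let $\nu$ and $\nu'$ be its posteriors about $\theta$ and $\theta+\Delta$, and put $\rho=e^{-\lambda\Delta}$. By (1) and the triangle inequality, $\nu'=\mu+k(\nu-\mu)$ for a constant $k\ge\rho$. The quantity $bq_{\theta+\Delta}=\mathbb E(1-2\nu')_+$ is convex and nonnegative in $k$ and vanishes at $k=0$. It is therefore at least its value at $k=\rho$. With $A=\{\nu<1/2\}$, this gives
$$bq_{\theta+\Delta}\ge\mathbb E\big[\big(\rho(1-2\nu)-(1-\rho)(2\mu-1)\big)\mathbf 1_A\big]=\rho bx-(1-\rho)(2\mu-1)\mathbb P(A).$$
Since $\mathbb P(A)=2\mathbb P(A,\omega_\theta=B)-bx\le b(2-x)$, we obtain
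$$q_{\theta+\Delta}\ge x-(1-\rho)\big(2\mu-2b(1-x)\big).$$
Using this in (12) gives (11). ∎

**Lemma B.2 (Reports That Create No Rents).** *Suppose $w$ is log-concave and $\gamma:=w'(\tilde\theta)/w(\tilde\theta)\ge\kappa$. Let $x=\kappa/\gamma$. Then $w(\theta)\big(x-d(\theta,\tilde\theta)\big)\le w(\tilde\theta)x$ for every $\theta$.*

*Proof.* This is immediate for $\theta\le\tilde\theta$. Let $\theta=\tilde\theta+\Delta$ with $\Delta>0$. Since $\gamma\ge\kappa\ge\lambda$,
$$d=\kappa\int_0^\Delta e^{-\lambda z}\,dz\ge\kappa\int_0^\Delta e^{-\gamma z}\,dz=x(1-e^{-\gamma\Delta}).$$
Thus $x-d\le xe^{-\gamma\Delta}$. Log-concavity gives $w(\theta)\le w(\tilde\theta)e^{\gamma\Delta}$, and the claim follows. ∎

### B.2 Proof of Theorem 4

We determine the cutoffs, verify feasibility, and then bound the revenue of every menu.

**The Cutoffs.** Let $I(\theta)=w(\theta)-\kappa\int_0^\theta w$. Its derivative $w'-\kappa w$ is strictly decreasing and positive at zero. Hence $I$ rises strictly up to some $\theta^{\rm crit}\in(0,1]$ and falls strictly afterward.

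For $a\in[0,\theta^{\rm crit}]$, let $c(a)=\max\{c\in[a,1]:I(c)\ge I(a)\}$. This function is continuous and nonincreasing, and $c(\theta^{\rm crit})=\theta^{\rm crit}$. A pair $a<c$ satisfies (5) if and only if $a<\theta^{\rm crit}$ and $c=c(a)$.

Assumption 1 gives $w'\ge\lambda w>0$ everywhere. Define $\Lambda:=F+fw/w'$, so that
$$f\psi_c=w'\big(\Lambda-F(c)\big).$$
Let $\hat\theta<1$ be the zero of $\psi_1$, or $0$ if $\psi_1(0)\ge0$. Then $\Lambda(\hat\theta)\ge1$, and $\Lambda>1$ above $\hat\theta$. Below $\hat\theta$,
$$1-\Lambda=(1-F)\frac{|\psi_1|}{w+|\psi_1|},$$
which is strictly decreasing by Assumption 2.

The continuous function $N(a):=\Lambda(a)-F(c(a))$ is therefore strictly increasing up to $\min\{\hat\theta,\theta^{\rm crit}\}$ and nonnegative there. It is positive above $\hat\theta$ and at $\theta^{\rm crit}$. So exactly one $a$ has $N(a)\ge0$ with equality if $a>0$. This point is $\theta_*$, and $\theta^*=c(\theta_*)$. Moreover, $\theta_*\le\hat\theta$ and $\theta_*<\theta^{\rm crit}\le\theta^*$.

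**Feasibility.** Since $\theta_*<\theta^{\rm crit}$, we have $x^*<1$ below $\theta_*$. Fees are positive, and surplus is
$$U^*(\theta)=\big(I(\theta)-I(\theta_*)\big)_+.\tag{13}$$
By Theorem 2, it suffices to check the incentive constraints of (RP). Let $\tilde\theta$ be the report and $\theta$ the true type.

If $\tilde\theta<\theta_*$, the report yields at most zero by Lemma B.2.

Suppose $\tilde\theta\ge\theta_*$ and $\theta<\tilde\theta$. The fee $t^*$ is increasing on $[\theta_*,1]$ and starts at $w(\theta_*)$. If $\theta<\theta_*$, the report costs more than $w(\theta)$. If $\theta\ge\theta_*$, the client already has quality one at a lower fee.

Finally, suppose $\theta>\tilde\theta\ge\theta_*$, and write $d=d(\theta,\tilde\theta)$. The slack in the constraint is $D(\theta)=U^*(\theta)-w(\theta)(1-d)+t^*(\tilde\theta)$, and $D(\tilde\theta)=0$. We have $\partial d/\partial\theta=\kappa-\lambda d$, and $U^{*\prime}\ge w'-\kappa w$ almost everywhere above $\theta_*$. Therefore
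$$D'\ge w'-\kappa w-w'(1-d)+w(\kappa-\lambda d)=d\,(w'-\lambda w)\ge0.$$

**The Revenue Bound.** Let $M$ equal $\Lambda$ on $[0,\theta_*)$, $F(\theta^*)$ on $[\theta_*,\theta^*]$, and $F$ on $(\theta^*,1]$. By the first step, $M$ is a distribution function with an atom at zero. The support of $dM$ is $[0,\theta_*]$, together with $[\theta^*,1]$ if $\theta^*<1$. The difference $M-F$ is positive below $\theta^*$ and zero above it. The difference $\Lambda-M$ is zero below $\theta_*$ and positive above it.

For any feasible menu, integration by parts gives $\int U\,dF=\int U\,dM+\int_0^1(M-F)U'$. Using $U\ge0$, then (10), and then $x\le1$, we obtain
$$\begin{aligned}\int t\,dF&=\int_0^1xwf-\int U\,dM-\int_0^1(M-F)U'\\&\le\int_0^1xw'(\Lambda-M)+\kappa\int_0^1(M-F)w\\&\le\int_0^1w'(\Lambda-M)+\kappa\int_0^1(M-F)w.\end{aligned}$$
Equality holds if and only if three conditions are met:

- $U=0$ on the support of $dM$.
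- Constraint (10) binds almost everywhere below $\theta^*$.
- $x=1$ almost everywhere above $\theta_*$.

The proposed menu meets all three, so it is optimal.

**Uniqueness and Customization.** In any optimal menu, the three conditions give $U=0$ and $x=\kappa w/w'$ almost everywhere below $\theta_*$. They give $U'=w'-\kappa w$ almost everywhere between the cutoffs, and $U=0$ above $\theta^*$. Thus $x=x^*$ and $t=t^*$ almost everywhere.

If $\theta_*>0$, constraint (10) binds with $x<1$ on a set of positive measure. By (11), no customized menu can do this. If $\theta_*=0$, the proposed menu contains only full reports, which are customized. ∎

**Comparison with the Customized Optimum.** Let $a$ be Hoxha's lower cutoff, so that his upper cutoff is $c(a)$. If $a>0$, then $\psi_{c(a)}(a)<\varphi_{c(a)}(a)=0$. Hence $N(a)<0$ and $a<\theta_*$. In all cases, $a\le\theta_*$ and $c(a)\ge\theta^*$. His surplus function is (13) with $a$ in place of $\theta_*$, and $I(a)\le I(\theta_*)$. This proves the comparison stated after the theorem.

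## C Proofs for Private Stakes

### C.1 Proof of Theorem 5

**The Guarantee.** Let $(x,t)$ be feasible in (RP). Offer type $\tau$, at the fee $\mu t(\tau)$, the customized product that rejects his project when it is bad and approves it with probability $\eta=1-b(1-x(\tau))\ge\mu$ when it is good.

Consider a project at distance $d$ from his. Nonnegative correlation gives $\delta\le\mu b\le\mu/2$. Approval therefore contributes $\big(\eta\delta-\eta(\mu-\delta)\big)_+=0$ to the sum in (2). Rejection contributes the positive part of
$$(b-\delta)+(1-\eta)\delta-\delta-(1-\eta)(\mu-\delta)=b\big(b+\mu x(\tau)-\eta d\big).$$
The quality is thus $b+\mu x(\tau)$ for his own project, and at most $b+\mu(x(\tau)-d)_+$ for the other.

A client with stake $w$ obtains $bw+\mu U$ by reporting truthfully. By the constraints of (RP), no other report gives him more. The menu is feasible and earns $\mu\int t\,dF$.

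**Tightness.** Take the Markov prior and $w(\theta)=e^{\gamma\theta}$ with $\gamma>\kappa$. Put $\beta=\gamma-2b\lambda>0$ and $K=e^{2b\lambda}$. Let $1-F(\theta)=e^{-\beta\theta}$ on $[0,1)$, with the remaining mass at $\theta=1$.

For a customized menu, (11) reads $U'\ge\beta xw-2(2\mu-1)\lambda w$. Since $U(0)\ge0$, its revenue is at most
$$K+\int_0^1(\beta xw-U')e^{-\beta\theta}\,d\theta\le K+\frac{2\mu-1}b(K-1)\le\frac{\mu K}b.$$

Now give each $\theta<1$ the comparative report of quality $\kappa/\gamma$, give $\theta=1$ the full report, and charge every type his full value. This menu is feasible by Lemma B.2 and Theorem 2, since no type values the full report above $w(1)$. Its revenue is
$$K+\frac\beta\gamma\cdot\frac\mu b(K-1),$$
which tends to $(K-\mu)/b$ as $\gamma\to\infty$. The infimum of $\mathrm{Rev}^c/\mathrm{Rev}$ is therefore at most $\mu K/(K-\mu)$. This tends to $\mu$ as $\lambda\to\infty$. ∎

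### C.2 Proof of Theorem 6

**A Revenue Formula.** Fix a feasible menu with $t\ge0$ and a project $\theta$. The function $U(\theta,\cdot)$ is convex and $1$-Lipschitz, vanishes at zero, and has derivative $x(\theta,\cdot)$ almost everywhere.

Because $R_\theta$ is concave, $S(w)=R_\theta(w)/w$ is locally Lipschitz on $(0,\bar w)$. The stake therefore has density $-S'$ there and an atom $S(\bar w)$ at $\bar w$. Substituting $t=wx-U$ gives
$$\mathbb E[t\mid\theta]=R_\theta(\bar w)\,x(\theta,\bar w)-\int_0^{\bar w}R_\theta'(w)\,\partial_wU(\theta,w)\,dw.\tag{14}$$
We also use the following fact. If $D\ge0$ is Lipschitz and vanishes at $0$ and $\bar w$, then
$$\int_0^{\bar w}R_\theta'D'\ge0.\tag{15}$$
For bounded $R_\theta'$, this is integration by parts against a nonincreasing function. The general case follows by truncation, since $\int|R_\theta'|\le2\bar w$.

**The Price List.** Define $p(\theta)=\bar w-U(\theta,\bar w)\in[0,\bar w]$. It is continuous because Lemma 1 implies (3). Under this list, surplus is
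$$U^p(\theta,w)=\max\Big\{0,\ \max_{\theta'}\big[wq_\theta(\bar\pi_{\theta'})-p(\theta')\big]\Big\}.$$
We claim that $U^p\le U$. Let $\pi$ be the original product of type $(\theta',\bar w)$, and let $x$ be its quality for him. Its fee is $p(\theta')-\bar w(1-x)$, and it yields a guess of $\omega_{\theta'}$ that is wrong with probability $b(1-x)$. Any client can treat that guess as if it were the full report on $\theta'$. Thus $q_\theta(\pi)\ge q_\theta(\bar\pi_{\theta'})-(1-x)$, and
$$U(\theta,w)\ge wq_\theta(\bar\pi_{\theta'})-p(\theta')+(\bar w-w)(1-x).$$
The last term is nonnegative, which proves the claim.

At $w=\bar w$, the client's own full report gives him $\bar w-p(\theta)=U(\theta,\bar w)$, so we may assign it to him. Other types make any measurable optimal choice. Such a choice exists because $q_\theta(\bar\pi_{\theta'})$ is $1$-Lipschitz with respect to $d$ in each argument and $\Theta$ is compact.

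The difference $D=U(\theta,\cdot)-U^p(\theta,\cdot)$ is nonnegative and vanishes at both endpoints. Quality at $\bar w$ has weakly risen to one. By (14) and (15), the price list earns weakly more than the original menu from every project.

**Existence.** The lists just constructed belong to the set of $p:\Theta\to[0,\bar w]$ such that
$$\bar w-p(\theta)\ge\bar wq_\theta(\bar\pi_{\theta'})-p(\theta')\qquad\text{for all }\theta,\theta'.$$
This set is closed, and its members are $\bar w$-Lipschitz with respect to $d$, so it is compact in the uniform norm. Uniform convergence of $p$ gives uniform convergence of $U^p$, and hence, by convexity, almost everywhere convergence of $\partial_wU^p(\theta,\cdot)$ for each $\theta$. By (14) and dominated convergence, revenue is continuous on this set and attains its maximum. ∎

### C.3 Proof of Proposition 1

**Part (i).** Conditional on $\theta$, a feasible menu is an incentive compatible and individually rational mechanism for one good. Such a mechanism earns at most the best posted price, $\max R_\theta$ (Myerson, 1981; Riley and Zeckhauser, 1983). A common maximizer is therefore an optimal flat fee.

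Conversely, suppose the flat fee $p$ is optimal. Fix a price $p'\ge0$ and a Lipschitz function $\phi\ge0$ on $[0,1]$. Since $d\ge2\mu(1-e^{-\lambda})\Delta$, we can scale $\phi$ so that $\phi\le1$ and $|\phi(\theta)-\phi(\theta')|\le d(\theta,\theta')$.

For project $\theta$, mix the posted prices $p'$ and $p$ with weights $\phi(\theta)$ and $1-\phi(\theta)$. The surplus
$$U(\theta,w)=\phi(\theta)(w-p')_++(1-\phi(\theta))(w-p)_+$$
satisfies (3). By Theorem 2, this mechanism is implementable on $[0,1]\times[0,\bar w]$, and hence on $\mathcal T$. Optimality of $p$ gives
$$\int\phi(\theta)\big(R_\theta(p')-R_\theta(p)\big)\,dF\le0.$$
As $\phi$ was arbitrary up to scale, $R_\theta(p')\le R_\theta(p)$ for almost every $\theta$. This holds simultaneously for all rational $p'$, and left continuity of $R_\theta$ extends it to all $p'$.

**Part (ii).** Take a feasible menu with $t\ge0$ and types $\theta_1<\dots<\theta_n$. Write $w_j,x_j,t_j$ for their stakes, qualities, and fees, and set $t_0=0$. The constraints of (RP) give $t_1/w_1\le x_1$ and, for $j\ge2$,
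$$\frac{t_j-t_{j-1}}{w_j}\le x_j-x_{j-1}+\kappa(\theta_j-\theta_{j-1}).$$
Summing these inequalities gives $\sum_j(t_j-t_{j-1})/w_j\le1+\kappa$.

For a set of types $A$ and $y>0$, let $m_A(y)$ be the infimum of the stakes of types in $A$ who pay more than $y$, with $\inf\emptyset=\infty$. If $A$ is finite, apply the last bound to those types whose fee exceeds that of every lower type in $A$. This gives
$$\int_0^\infty\frac{dy}{m_A(y)}\le1+\kappa.$$
Let $A$ increase to a countable set whose pairs $(w,t)$ are dense among those of all types. Then $m_A\downarrow m_{\mathcal T}$, so the bound holds for $\mathcal T$ by monotone convergence. Finally,
$$F(t>y)\le F\big(w\ge m_{\mathcal T}(y)\big)\le\frac{\mathrm{Flat}}{m_{\mathcal T}(y)}.$$
Integrating over $y$ proves the inequality.

For equality, let $w(\theta)=e^{\gamma\theta}$ with $\gamma>\kappa$, and let $1-F(\theta)=e^{-\gamma\theta}$ on $[0,1)$, with the remaining mass at one. Then $\mathrm{Flat}=1$. The menu of comparative reports in Section C.1 earns $1+\kappa$.

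**Part (iii).** Fix $n$ distinct projects $\theta_1,\dots,\theta_n$ and an integer $k$ such that all their pairwise distances are at least $1/k$. For $j=1,\dots,nk$, let type $j$ have stake $2^j$ and project $\theta_i$, where $i\equiv j\pmod n$. Give him probability $C2^{-j}$, where $C$ is a normalizing constant. Then $\mathrm{Flat}\le2C$.

For project $\theta_i$, use the uniform mixture of the $k$ posted prices $2^j$ with $j\equiv i\pmod n$, defined for all stakes in $[0,2^{nk}]$. The prices of any two projects interlace, so their qualities differ by at most $1/k$ at every stake. Their surpluses therefore differ by at most $w/k$, and (3) holds. By Theorem 2, the mechanism is implementable.

Type $j$ pays at least $2^j/k$, so revenue is at least $Cn$. Hence $\mathrm{Rev}/\mathrm{Flat}\ge n/2$, and $n$ is arbitrary. ∎
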